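# The 2n+2 vertex theorem and Bose's formula for neighborly curves

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 53A04; Secondary 51L15, 52A20.

**Abstract.** A closed curve in $\mathbf R^{2n+1}$ is called *neighborly* if any $n$ of its points lie on a supporting hyperplane and this persists under small perturbations. We prove that *such a curve has at least $2n+2$ osculating hyperplanes that support it and meet it in a connected set.* This extends the stable case of Sedykh's four vertex theorem for convex space curves to all odd dimensions. With $n-1$ points in place of $n$, there need be no flattening at all. We also prove a Bose formula $s-t=n+1$ for every $n$, without genericity assumptions, as anticipated by Thorbergsson and Umehara.

## §1 Introduction

Let $\gamma:S^1\to\mathbf R^{2n+1}$, $n\ge1$, be a closed $C^{2n}$-curve that does not lie in a hyperplane. We call $\gamma$ *neighborly* if any $n$ of its points lie on a supporting hyperplane, and the same holds for every curve sufficiently $C^{2n}$-close to $\gamma$. (See [KW] and [Va] for neighborly and stably neighborly submanifolds.) A supporting hyperplane is *clean* if it osculates $\gamma$ and meets $\gamma$ in a connected set. If $\gamma$ is $C^{2n+1}$, every point of contact of a clean hyperplane is a *flattening*, that is, a zero of $\det(\gamma',\dots,\gamma^{(2n+1)})$.

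We will see that the supporting hyperplanes touching a neighborly curve in at least $n+1$ points, counted with multiplicity, form two disjoint connected families. We call them *upper* and *lower*.

**1.1 Theorem.** *A neighborly curve in $\mathbf R^{2n+1}$ has at least $n+1$ upper and at least $n+1$ lower clean hyperplanes, and their contact sets are pairwise disjoint. In particular, a neighborly $C^{2n+1}$-curve has at least $2n+2$ flattenings. If the contact set of some upper hyperplane has $r$ components, there are at least $r$ upper clean hyperplanes.*

For $n=1$ the curve lies on the boundary of its convex hull. Scherk conjectured, and Sedykh [Se1] proved, that such a curve with nonvanishing curvature has four flattenings. Sedykh's theorem and its extension by Ghomi [Gh] need no stability, and Theorem 1.1 does not contain these unstable cases. For curves on a sphere, Theorem 1.1 reduces to results of Kneser [Kn] and Osserman [Os].

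In higher dimensions, the bounds known to us require *Barner's condition* or a stronger one. The condition is that any $2n$ points of $\gamma$, counted with multiplicity, are the complete intersection of $\gamma$ with a hyperplane. Barner [Ba] deduced from it the existence of $2n+2$ flattenings; see also [Ar] and [Ur]. Thorbergsson and Umehara [TU] found $2n+2$ clean flexes on every periodic function. This is Theorem 1.1 for the curves
$$(\cos\theta,\sin\theta,\dots,\cos n\theta,\sin n\theta,u(\theta)),$$
which satisfy Barner's condition. Section six shows that in every odd dimension the neighborly curves form a strictly larger class than Barner's. It also shows that neither the number $2n+2$ nor the number $n$ of points in the hypothesis can be improved.

When $n=1$, the inequality comes from an identity. If $s$ is the number of clean inscribed circles of a simple closed plane curve and $t$ counts the triply tangent inscribed circles, then $s-t=2$. This is due to Bose [Bo] and Haupt [Ha], and without genericity assumptions to Umehara [Um]. In the introduction of [TU], formulas of this kind are expected for all $n$.

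**1.2 Theorem.** *Suppose that the number $s$ of upper clean hyperplanes of a neighborly curve in $\mathbf R^{2n+1}$ is finite. Then*
$$s-t=n+1,$$
*where $t\ge0$ is the count of exceptional upper hyperplanes defined in 5.3. In particular, $t$ is finite.*

For $n=1$ this $t$ is the classical one. For $n\ge2$ its definition uses $n-1$ auxiliary points. For analytic curves we can do without them. Let $Q_k(z)$ be the Taylor polynomial of degree $k-1$ at $0$ of $(1-z)(1+z)^{2k-1}$, and put
$$F_k(z)=Q_k(z)/(1+z)^{2k-1}.$$
If a hyperplane meets $\gamma$ in $r$ points, with orders $2k_1,\dots,2k_r$, its *weight* $w$ is the coefficient of $z^n$ in $(1+z)^{2n}F_{k_1}\cdots F_{k_r}$.

**1.3 Theorem.** *For a real analytic neighborly curve in $\mathbf R^{2n+1}$, only finitely many upper hyperplanes have nonzero weight, and*
$$\sum_{\rm upper} w=\binom{2n}{n}.$$

A clean hyperplane has the Catalan number $\binom{2n}{n}/(n+1)$ as its weight. For $n=1$ we have $w=2-r$. For $n=2$ we have $w=\frac12(r-3)(r-4)-r_2$, where $r_2$ is the number of contacts of order at least four. For *generic* curves satisfying Barner's condition, a relation with Catalan coefficients is due to Sedykh [Se3]; see also [Se2]. Our use of Euler characteristics follows his.

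The induction by projection goes back to [Ba], the nested arcs to [Kn], and the use of extremal supporting functions and a contraction lemma to [Um] and [TU]. The proofs in [TU] count zeros in a Chebyshev space and modify the given function. Neither operation is available for a neighborly curve. We use instead a monotonicity lemma that rests only on the Jordan curve theorem.

Section two introduces neighborly spaces of functions. Section three contains the Monotonicity and Contraction Lemmas. Theorem 1.1 is proved in Section four, and Theorems 1.2 and 1.3 in Section five. Section six gives examples and problems. The Appendix justifies the passage from curves to spaces of functions.

## §2 Neighborly spaces and their links

We write $S^1=\mathbf R/2\pi\mathbf Z$ and describe arcs by lifting them to $\mathbf R$. A *divisor* of degree $m$ is a formal sum $D=p_1+\dots+p_m$ of points of $S^1$, and $D(p)$ is the multiplicity of $p$ in it. Put
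$$\omega_D(\theta)=\prod_{i=1}^m\bigl(1-\cos(\theta-p_i)\bigr).$$
For a linear space $U\subset C^{2n}(S^1)$ and $m\le n$, let $U(D)$ consist of the $f\in U$ whose derivatives of order less than $2D(p)$ vanish at every $p$. For such $f$, the quotient $f/\omega_D$ extends to a $C^{2n-2m}$-function. Locally it is the divided difference $[p_1,p_1,\dots,p_m,p_m,\theta]f$ times a smooth positive factor, so it is jointly continuous in $f$, $D$ and $\theta$.

**2.1 Definition.** Let $n\ge0$. A space $U\subset C^{2n}(S^1)$ of dimension $2n+2$ is *$n$-neighborly* if, for every divisor $D$ of degree $n$, the space $U(D)$ has dimension two and contains an $f$ with $f/\omega_D>0$ everywhere.

**2.2 Proposition.** *A curve $\gamma$ is neighborly if and only if the restrictions to $\gamma$ of affine functions form an $n$-neighborly space.*

This is proved in the Appendix. From now on $U$ is $n$-neighborly.

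If $\deg E=m\le n$, the *link* $U_E=U(E)/\omega_E$ is $(n-m)$-neighborly. Every neighborly space contains a positive function: for $n\ge1$, add the functions of 2.1 for two divisors with disjoint supports. After division by this function, the space consists of the affine functions on a curve. We consider nonnegative functions up to positive factors and represent them by unit vectors of $U$. We write $Z(f)$ for the zero set of $f$.

Fix an orientation of $U$. The surjection $f\mapsto(f(p),f'(p))$ orients its kernel $U(p)$, and hence the link $U_p$. Repeating this orients $U(p_1+\dots+p_m)$, continuously in the $p_i$. For distinct points this is the orientation induced by
$$f\mapsto(f(p_1),f'(p_1),\dots,f(p_m),f'(p_m)).$$
It does not depend on the order of the points, since the coordinates come in pairs. By continuity the same is true when points coincide.

Let $\deg D=n$. The nonnegative functions in $U(D)$ form a sector, whose interior consists of the $f$ with $f/\omega_D>0$. Name its edges $\varphi_D$ and $\varphi_D^-$ so that this pair is positively oriented. We call the $\varphi_D$ *upper functions* and the $\varphi^-_D$ *lower functions*. Both depend continuously on $D$. Indeed, if $f,g$ is a local continuous basis of $U(D)$ with $f/\omega_D>0$, the edges are
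$$\max(g/f)\,f-g\qquad\text{and}\qquad g-\min(g/f)\,f.$$
Reversing the orientation of $U$ exchanges upper and lower, so we only discuss upper functions.

**2.3 Lemma.** *Let $n=1$.*

(a) *If $\varphi_p(q)=0$, then $\varphi_q=\varphi_p$.*

(b) *If $\varphi_p\ne\varphi_q$, then $Z(\varphi_q)$ lies in a single component of $S^1\setminus Z(\varphi_p)$.*

*Proof.* The nonnegative functions form a closed pointed cone with interior in the four-dimensional space $U$. The unit vectors on its boundary form a two-sphere $S$, and they are the nonnegative unit vectors having a zero. Thus $S$ is the union of the arcs $A_p$ from $\varphi_p^-$ to $\varphi_p$. An interior point of $A_p$ vanishes only at $p$, so it lies on no other arc. Hence the midpoints $c(p)$ of the arcs form a Jordan curve $c$.

The complement of $c$ is the union of two connected sets $S^+$ and $S^-$, swept out by the half arcs $(c(p),\varphi_p]$ and $(c(p),\varphi_p^-]$. By the Jordan curve theorem they are the two components of $S\setminus c$. In particular, they are disjoint.

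If $\varphi_p(q)=0$ and $q\ne p$, then $\varphi_p$ is an endpoint of $A_q$ lying in $S^+$. This proves (a), and shows that different upper functions have disjoint zero sets.

If (b) failed, there would be $p_1,p_2\in Z(\varphi_p)$ separating $q_1,q_2\in Z(\varphi_q)$ on $S^1$. The half arcs would form two disjoint crosscuts of $S^+$, one from $c(p_1)$ through $\varphi_p$ to $c(p_2)$, the other from $c(q_1)$ through $\varphi_q$ to $c(q_2)$. This is impossible in a Jordan domain. □

For $0\le f\in U$, let $\mu_f(p)$ be the largest $k\le n+1$ such that $f(\theta)=o(|\theta-p|^{2k-2})$ as $\theta\to p$. Let $\deg D\le n$. By Taylor's formula and the sign of $f$, we have $f\in U(D)$ if and only if $D\le\mu_f$. In that case $f/\omega_D$ vanishes at $q$ if and only if $\mu_f(q)>D(q)$.

**2.4 Lemma.** (The Exchange Lemma) *If $\varphi$ is an upper function and $D'\le\mu_\varphi$ has degree $n$, then $\varphi=\varphi_{D'}$.*

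*Proof.* Let $\varphi=\varphi_D$ with $D\ne D'$. Choose $p,q$ with $D(p)>D'(p)$ and $D(q)<D'(q)$, and put $E=D-p$. In the $1$-neighborly space $U_E$, the function $\varphi/\omega_E$ is the upper function of $p$, and it vanishes at $q$. By 2.3(a), $\varphi=\varphi_{E+q}$. Finitely many such exchanges lead from $D$ to $D'$. □

In particular, no function is both upper and lower. The upper functions of $U_E$ are the quotients $\varphi/\omega_E$ with $\varphi$ upper and $E\le\mu_\varphi$.

A *contact divisor* of an upper function $\varphi$ is a divisor $X\le\mu_\varphi$ of degree $n+1$. Since $\varphi_D/\omega_D$ has a zero, $\varphi_D$ has a contact divisor of the form $D+q$. By 2.4, a contact divisor $X$ determines its upper function, which we denote by $\varphi_X$. Conversely, a nonzero $f\ge0$ with $\sum_p\mu_f(p)\ge n+1$ is upper or lower.

Let $n\ge1$ and write $\psi_x=\varphi_{nx}$. If $\varphi$ vanishes on a nondegenerate closed arc, then $\mu_\varphi=n+1$ on that arc. An upper or lower function is *clean* if its zero set is connected. A clean function has $\mu=n+1$ at every zero, so it defines a clean hyperplane. A clean upper function equals $\psi_x$ for each of its zeros $x$.

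Different clean functions have disjoint zero sets. For two upper or two lower functions this follows from 2.4. An upper and a lower clean function with a common zero $x$ would span $U(nx)$, and both would vanish at $x$ after division by $\omega_{nx}$, contrary to 2.1.

## §3 The Contraction Lemma

Let $n\ge1$. A contact divisor $X=x_0+\dots+x_n$, written with $x_0\le\dots\le x_n<x_0+2\pi$, is *split* if $\varphi_X$ does not vanish identically on $[x_0,x_n]$. A closed arc *carries* this divisor if it contains $[x_0,x_n]$.

The next lemma says that as $x$ moves forward, the other zeros of $\psi_x$ move backward.

**3.1 Lemma.** (The Monotonicity Lemma) *Suppose that $J=[x,y]$, $x<y<x+2\pi$, carries no split divisor, and that $\psi_x\ne\psi_y$. If $p,q\in(y,x+2\pi)$ satisfy $\psi_x(p)=\psi_y(q)=0$, then $q<p$.*

*Proof.* An upper function vanishing on $J$ would equal both $\psi_x$ and $\psi_y$. Hence

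$(*)$ no contact divisor supported in $J$ contains both $x$ and $y$.

Put $D_k=kx+(n-k)y$ and $\varphi_k=\varphi_{D_k}$, so that $\varphi_0=\psi_y$ and $\varphi_n=\psi_x$. Let $Y_k$ be the set of zeros of $\varphi_k$ in $(y,x+2\pi)$. For $0<k<n$ this set is nonempty, by $(*)$ applied to a contact divisor $D_k+c$ of $\varphi_k$. It therefore suffices to show, for $0\le k<n$, that every point of $Y_{k+1}$ exceeds every point of $Y_k$.

We have $\varphi_k\ne\varphi_{k+1}$, since otherwise $D_k+x$ would be a contact divisor violating $(*)$. Put $E=D_k-y$ and let $q_k\in Y_k$. The function $\varphi_k/\omega_E$ vanishes at $y$ and $q_k$, while $\varphi_{k+1}/\omega_E$ vanishes at $x+2\pi$. By 2.3(b) for $U_E$, all zeros of $\varphi_{k+1}/\omega_E$ lie in $(q_k,y+2\pi)$. They include the points of $Y_{k+1}$. □

**3.2 Proposition.** (The Contraction Lemma) *If $[\alpha,\beta]$ carries a split divisor, there is a clean upper function whose zeros all lie in $(\alpha,\beta)$.*

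*Proof.* We use induction on $n$. Assume that there is no such function, so that every upper function with all its zeros in $(\alpha,\beta)$ has a disconnected zero set. Call a closed arc $K\subset[\alpha,\beta]$ *good* if it carries a split divisor.

*Step 1. The interior of a good arc contains a good arc $[x,b]$ with $b\in Z(\psi_x)\subset[x,b]$.*

Let $X=x_0+\dots+x_n$ be a split divisor carried by the given arc. If $n=1$, choose $p\in(x_0,x_1)$ with $\varphi_X(p)\ne0$. By 2.3(b), $Z(\varphi_p)\subset(x_0,x_1)$. This set is disconnected, and we take $x$ and $b$ to be its first and last points.

Let $n\ge2$. Suppose that $\varphi_X$ does not vanish identically on $[x_0,x_{n-1}]$. Then $X-x_n$ is split in the link $U_{x_n}$. By induction this link has a clean upper function with zero set $I\subset(x_0,x_{n-1})$. The corresponding upper function $\varphi$ of $U$ has zero set $I\cup\{x_n\}$, and $\mu_\varphi\ge n$ on $I$. With $x=\min I$ we get $\varphi=\psi_x$ and a split divisor $nx+x_n$. Call the passage from $X$ to this divisor the move R.

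Symmetrically, if $\varphi_X$ does not vanish identically on $[x_1,x_n]$, there is a move L. It leads to a split divisor $x_0+ny$ with $x_0<y<x_n$.

The arcs $[x_0,x_{n-1}]$ and $[x_1,x_n]$ cover $[x_0,x_n]$, so one of the moves is possible. After either move the other is possible. Perform L and then R, preceded by R if necessary. Both ends have now moved inward, and the last move gives the required $x$ and $b$.

*Step 2. The interior of a good arc $K$ contains a good arc $K'$ such that $Z(\psi_p)\subset\operatorname{int}K$ for all $p\in K'$.*

Let $K=[\alpha',\beta']$ and take $[x,b]$ from Step 1. The set of $p$ with $Z(\psi_p)\not\subset\operatorname{int}K$ is closed, since $\psi_p$ is continuous in $p$. It contains $\beta'$ but not $x$. Let $y$ be its first point after $x$.

If $[x,y]$ is good, Step 1 gives a good arc $K'\subset(x,y)$, and we are done. Otherwise $y<b$, because $[x,b]$ is good. The function $\psi_y$ has a zero $q\in[\beta',\alpha'+2\pi]$, and so differs from $\psi_x$. Lemma 3.1 gives $q<b<\beta'$, a contradiction.

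*Step 3.* Put $K_0=[\alpha,\beta]$. Choose $K_{i+1}$ for $K_i$ as in Step 2, with length within $1/(i+1)$ of the infimum over all possible choices. Let $K=\bigcap K_i$. For $p\in K$ we have $Z(\psi_p)\subset K\subset(\alpha,\beta)$. This zero set is disconnected, so $K$ carries a split divisor $np+q$. By Step 1, $K$ contains a strictly shorter good arc $K'$.

The arc $K'$ was a possible choice at every stage. Hence
$$|K|\le|K_{i+1}|\le|K'|+1/(i+1)$$
for all $i$, which is a contradiction. □

## §4 The existence of 2n+2 clean hyperplanes

Let $s(U)\le\infty$ be the number of clean upper functions of $U$.

**4.1 Lemma.** *Let $n\ge2$ and $a\in S^1$. If $U_a$ has $k\ge2$ clean upper functions, then $s(U)\ge k+1$.*

*Proof.* Write these functions as $\varphi_j/\omega_a$, with pairwise disjoint zero sets $I_j$. Suppose first that $a$ lies in none of them. Choose $x_j\in I_j$, numbered so that
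$$a<x_1<\dots<x_k<a+2\pi.$$
Then $\varphi_j=\psi_{x_j}$ and $Z(\varphi_j)=I_j\cup\{a\}$.

The arcs $[a,x_1]$ and $[x_k,a+2\pi]$ carry the split divisors $a+nx_1$ and $nx_k+a$. Each arc $[x_j,x_{j+1}]$ also carries a split divisor. Otherwise Lemma 3.1, with $p=q=a+2\pi$, would give $q<q$. By 3.2, each of the $k+1$ open arcs contains the zero set of a clean upper function.

Now suppose that $a$ lies in one of the sets $I_j$. Then that $\varphi_j$ is itself clean. The argument above, applied to the other $k-1\ge1$ functions, gives $k$ clean upper functions that do not vanish at $a$. □

*Proof of Theorem 1.1.* We show by induction that $s(U)\ge n+1$, and that $s(U)\ge r$ whenever the zero set of an upper function $\varphi$ has at least $r$ components.

Let $n=1$. If $Z(\varphi)$ is disconnected, every complementary arc contains the zero set of a clean upper function, by 3.2. This proves both claims, unless all upper functions are clean. In that case their zero sets partition the circle into closed proper subsets, so there are infinitely many.

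For $n\ge2$, choose $a\in Z(\varphi)$. The zero set of $\varphi/\omega_a$ has at least $r-1$ components. By induction $s(U_a)\ge\max(n,r-1)$, and Lemma 4.1 applies.

The same holds for lower functions, and disjointness was shown in Section two. Finally, let $\gamma$ be $C^{2n+1}$. At a zero of a clean function the first $2n$ derivatives vanish. So does the next one, since the function is nonnegative. The point is therefore a flattening. □

## §5 Bose formulas

We first assume only that $s(U)$ is finite. By 2.4, an upper function $\varphi$ equals $\psi_x$ exactly when $\mu_\varphi(x)\ge n$.

**5.1 Definition.** A *peak* is a pair $(\psi_x,I)$, where $I$ is the component of $Z(\psi_x)$ containing $x$. It *spans* a point $a\notin I$ if each of the two arcs from $I$ to $a$, with $a$ included, contains a zero of $\psi_x$ outside $I$.

**5.2 Lemma.** *If $a$ is not a zero of a clean upper function, then exactly $s(U)-1$ peaks span $a$.*

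*Proof.* The zero sets of the clean upper functions leave $s(U)\ge2$ open arcs. A peak that spans $a$ is not clean, so its set $I$ lies in one of these arcs, say $G=(e,e')$. We count the peaks belonging to $G$.

By 3.2, $[e,e']$ carries no split divisor. For $x\in G$, the zeros of $\psi_x$ in $[e,e']$ therefore form a connected set. This set contains neither $e$ nor $e'$, since otherwise $\psi_x$ would be the clean function $\psi_e$ or $\psi_{e'}$. The other zeros of $\psi_x$ form a nonempty compact set $Y(x)\subset(e',e+2\pi)$. Hence no peak in $G$ spans a point of $G$.

Let $a\in(e',e+2\pi)$. The peak at $x$ spans $a$ exactly when
$$\min Y(x)\le a\le\max Y(x).$$
By 3.1, at most one peak in $G$ does so. For existence, consider the set of $x\in G$ for which $\psi_x$ has no zero in $[e',a]$, and the set for which it has none in $[a,e+2\pi]$. These sets are open and disjoint. The first contains all points near $e$, because $\psi_e$ has no zero in $[e',a]$. Likewise the second contains all points near $e'$. Since $G$ is connected, some $x$ lies in neither set, and its peak spans $a$.

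Thus every arc except the one containing $a$ contributes exactly one peak. □

**5.3 Definition.** Let $n\ge2$ and let $a$ be as in 5.2. Every clean upper function of $U_a$ gives a peak spanning $a$, with zero set $I\cup\{a\}$. We let $t(U,a)$ be the number of the remaining peaks that span $a$.

For $n=1$, put $t(U)=\sum(r-2)$. The sum is over the upper functions that are not clean, and $r$ is the number of components of the zero set.

In general, put $V_0=U$. For $j=1,\dots,n-1$, choose a point $a_j$ that is not a zero of a clean upper function of $V_{j-1}$, and let $V_j$ be the link of $V_{j-1}$ at $a_j$. Set
$$t=t(V_0,a_1)+\dots+t(V_{n-2},a_{n-1})+t(V_{n-1}).$$
The points $a_j$ exist because $s(V_{j-1})$ is finite by 4.1.

*Proof of Theorem 1.2.* For $n\ge2$, Lemma 5.2 says that
$$s(U)=1+s(U_a)+t(U,a).$$
For $n=1$, every component of the zero set of an upper function is a peak. Among the $r$ peaks of a function that is not clean, $r-2$ span $a$. The only exception is $\varphi_a$, for which $r-1$ do. Hence $s(U)-1=t(U)+1$. Adding these identities for $V_0,\dots,V_{n-1}$ gives $s=n+1+t$. □

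We now let $U$ consist of real analytic functions, and write $P=P(U)$ for the compact set of upper functions. The *type* of $\varphi\in P$ is the collection $(k_1,\dots,k_r)$ of half the orders of its zeros. Put
$$\kappa=\sum k_i\ge n+1,\qquad m=\sum(2k_i-1).$$
Only finitely many types occur, and all sets below are globally subanalytic. We use cell decomposition and the additive Euler characteristic $\chi$, that is, the one with compact supports. We also use the fact that $\chi(A)=\int_B\chi(\text{fibre})\,d\chi$ for a subanalytic map $A\to B$; see [Dr].

**5.4 Lemma.** *The functions in $P$ of a given type form a set of dimension at most $\max(2n+1-m,0)$.*

*Proof.* We first show that for a divisor $B$ of degree at most $2n+1$, the functionals $f\mapsto f^{(j)}(p)$, $j<B(p)$, are independent on $U$. Suppose that a nontrivial combination $\lambda$ of them vanishes on $U$. Decreasing $B$, we may assume that the coefficient of the highest derivative at each point is nonzero. By 2.1, some $B(p)$ is odd. After a change of sign, the highest coefficient is positive for at least half of the points with $B(p)$ odd.

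Let $D(p)=\lceil B(p)/2\rceil$ at the other odd points, and $D(p)=\lfloor B(p)/2\rfloor$ elsewhere. Then $\deg D\le n$. A function $f\in U(D)$ with $f/\omega_D>0$ has $\lambda(f)>0$, a contradiction.

Now take a cell of functions of the given type on which the zeros $p_i$ vary differentiably. Differentiate the equations $\varphi^{(j)}(p_i)=0$ for $j\le2k_i-2$. It follows that all tangent vectors to the cell, as well as $\varphi$ itself, vanish to order at least $2k_i-1$ at $p_i$. They lie in a space of dimension at most $2n+2-\min(m,2n+1)$. □

**5.5 Lemma.** *We have $\chi(P)=1$. Moreover, if $c(D)$ depends only on the multiplicities of $D$, then*
$$\int_P\ \sum_{D\le\mu_\varphi,\ \deg D\le n}c(D)\;d\chi(\varphi)=c(0)\,\chi(P).\tag{1}$$

*Proof.* We use induction. For $n=0$ the set $P$ is a point.

Let $n\ge1$. The nonzero divisors with prescribed multiplicities form a space with $\chi=0$, since it is finitely covered by a product with $S^1$. Over such a divisor $D$, the functions with $D\le\mu_\varphi$ form $P(U_D)$, which has $\chi=1$ by induction. This proves (1).

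Let $C$ be the convex hull of the curve defined by $U$, and let $\Sigma\subset\partial C$ be the union of the simplices spanned by at most $n$ points of the curve. These simplices are exposed faces. Any $2n$ points of the curve are affinely independent, by the proof of 5.4. So $\Sigma$ is homeomorphic to the space of probability measures on $S^1$ with at most $n$ atoms. The same space parametrizes the boundary of the convex hull of $(\cos\theta,\sin\theta,\dots,\cos n\theta,\sin n\theta)$. Thus $\Sigma$ is a $(2n-1)$-sphere in the $2n$-sphere $\partial C$.

A point of $\partial C\setminus\Sigma$ is a positive combination of more than $n$ points of the curve. It therefore lies on exactly one supporting hyperplane, which is upper or lower. This divides $\partial C\setminus\Sigma$ into two disjoint relatively closed sets $O^+$ and $O^-$.

Both sets are nonempty. Indeed, $\dim P=n$, since $D\mapsto\varphi_D$ has finite fibres. Types with $r\le n$ have $m\ge n+2$, and so dimension less than $n$ by 5.4. Hence some upper function has more than $n$ zeros, and the same is true of some lower function.

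By Alexander duality, $\partial C\setminus\Sigma$ has two components, both acyclic. So $O^+$ is an acyclic $2n$-manifold, and $\chi(O^+)=1$ by Poincaré duality.

The part of $O^+$ on the hyperplane of $\varphi$ is a polytope with $r$ vertices, from which the simplices on at most $n$ vertices have been removed. Its Euler characteristic is $\sum_{j=0}^n(-1)^j\binom rj$. Apply (1) with $c(D)=(-1)^{\deg D}$ for divisors without repeated points, and $c(D)=0$ otherwise. This gives $1=\chi(O^+)=\chi(P)$. □

*Proof of Theorem 1.3.* If $m\le2n$, then
$$(1+z)^{2n}\prod F_{k_i}=(1+z)^{2n-m}\prod Q_{k_i}$$
is a polynomial of degree at most $2n-\kappa<n$. Hence $w=0$. The functions with $m\ge2n+1$ are finite in number by 5.4. Thus $\sum w=\int_P w\,d\chi$.

The coefficient of $z^k$ in $(1-z)(1+z)^{2k-1}$ is zero, so $F_k\equiv1-z \pmod{z^{k+1}}$ for $k\ge1$. Put $F_0=G_0=1$ and $G_k=F_k-F_{k-1}$ for $k\ge1$. Then $G_k$ is divisible by $z^k$, and $F_k=G_0+\dots+G_k$. Expanding the product that defines $w$ gives
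$$w(\varphi)=\sum_{D\le\mu_\varphi,\ \deg D\le n}c(D),$$
where $c(D)$ is the coefficient of $z^n$ in $(1+z)^{2n}\prod_pG_{D(p)}$. Since $c(0)=\binom{2n}n$, the theorem follows from 5.5. □

## §6 Examples and problems

**6.1 Example.** Barner's condition implies 2.1. The hyperplane cutting out $2D$ gives the required $f$. To see that the conditions defining $U(D)$ are independent, impose them one at a time. At each stage there is a hyperplane satisfying the earlier conditions but not the next one.

In particular, let $\mathcal A$ be a Chebyshev space of order $2n+1$ in the sense of [TU], and let $u\notin\mathcal A$ be a $C^{2n}$-function. Then $U=\mathcal A+\mathbf Ru$ is $n$-neighborly. For a suitable orientation, its upper functions have the form $\varphi-u\ge0$ with $\varphi\in\mathcal A$, and the clean ones correspond to the intervals of clean maximal flexes. Theorem 1.1 thus contains Theorem 5.1 of [TU], and Theorem 1.2 is a Bose formula for flexes of every odd order. For trigonometric polynomials and $u=\sin(n+1)\theta$ there are exactly $2n+2$ flattenings.

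**6.2 Example.** *Supporting hyperplanes through any $n-1$ points do not force a flattening.* Let $c$ be a smooth closed curve in $\mathbf R^3$ with $\det(c',c'',c''')\ne0$ everywhere; see [Co]. The map $g(\theta)=c'(n\theta)$ has no Fourier modes of order less than $n$. Hence there is a periodic $f:\mathbf R\to\mathbf R^3$ with
$$\partial(\partial^2+1)\cdots(\partial^2+(n-1)^2)f=g,\qquad \partial=d/d\theta.$$
Put
$$\gamma=(\cos\theta,\sin\theta,\dots,\cos(n-1)\theta,\sin(n-1)\theta,f).$$
The functions $\omega_D$ with $\deg D=n-1$ give supporting hyperplanes through any $n-1$ points, and these persist under perturbation. But $\det(\gamma',\dots,\gamma^{(2n+1)})$ is a nonzero constant times $\det(g,g',g'')$, which never vanishes.

**6.3 Example.** *For every $n$ there are rational neighborly curves that violate Barner's condition.* Put $x=\tan(\theta/2)$ and $\sigma_j=2^j$. For small $\delta>0$ and an integer $N\ge2\pi/\delta$, let
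$$W(x)=e^{iN\delta}x+\sum_{j=0}^{N-1}\bigl(e^{ij\delta}-e^{i(j+1)\delta}\bigr)\frac{\sigma_j^2x}{x^2+\sigma_j^2}.$$
Let $U$ be spanned by $1,x^2,x^3,\dots,x^{2n},\operatorname{Re}W,\operatorname{Im}W$, each divided by $(1+x^2)^n$. We omit this denominator. All constants in $O(\delta)$ depend only on $n$.

If exactly $k$ of the $\sigma_j$ are at most $|x|$, then $W(x)/x=e^{ik\delta}+O(\delta)$. So the argument of $W$ turns through more than $\pi$ on $(0,\infty)$, and every real combination of $\operatorname{Re}W$ and $\operatorname{Im}W$ has a zero there. These combinations are exactly the elements of $U$ that vanish at $0$ and to order at least $2n-1$ at $\infty$. Hence Barner's condition fails.

To verify 2.1, let $p_1,\dots,p_m$ be the finite points of $D$. If $m=0$, the function $1$ serves, and the conditions at $\infty$ are clearly independent. Otherwise put
$$\omega(x)=\prod(x-p_l)^2=c_0+c_1x+\cdots,\qquad \rho=\min|p_l|.$$
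Let $k$ be the number of $\sigma_j\le\rho$, and write
$$h=\operatorname{Re}(e^{-ik\delta}W)=\beta x+\sum_j\alpha_j\sigma_j^2\operatorname{Re}\frac1{x-i\sigma_j}.$$
Here $|\alpha_j|\le\delta$ and $\beta+\sum_{j\ge k}\alpha_j=1$. Let $H$ be the polynomial of degree less than $2m$ that interpolates $h$ at the zeros of $\omega$. Then $h-H=\omega g$, where
$$g(x)=\sum_j\alpha_j\sigma_j^2\operatorname{Re}\frac1{\omega(i\sigma_j)(x-i\sigma_j)}.$$
Since
$$\frac{|c_1|\sigma}{|\omega(i\sigma)|}\le2\sum_l\frac{|p_l|\sigma}{p_l^2+\sigma^2},$$
summation over the powers of two gives $c_1g=O(\delta)$, uniformly in $x$.

Next, $c_0/\omega(i\sigma)=\prod_l p_l^2/(p_l-i\sigma)^2$. This is within $2m\sigma/\rho$ of $1$ for $\sigma\le\rho$, and has modulus at most $\rho^2/\sigma^2$ for $\sigma>\rho$. Hence $c_0g'(0)=\sum_{j<k}\alpha_j+O(\delta)$, and
$$H'(0)=h'(0)-c_1g(0)-c_0g'(0)=1+O(\delta).$$
With $\lambda=c_1/H'(0)$, the polynomial $\omega-\lambda H$ has no linear term. Therefore
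$$f=\lambda h+(\omega-\lambda H)=\omega\,(1+\lambda g)$$
lies in $U$. As $\lambda g=O(\delta)$, it satisfies $f/\omega_D>0$, also at $\infty$.

Finally, since $H'(0)\ne0$, the function $h$ and the monomials $x^l$ with $l<2m$, $l\ne1$, interpolate arbitrary data at the finite points. They satisfy the conditions at $\infty$, where $x^{2m+1},\dots,x^{2n}$ interpolate arbitrary data. Thus $\dim U(D)=2$.

**Problems.** (1) Can one choose $2n+2$ clean hyperplanes on every neighborly curve so that upper and lower ones alternate?

(2) Does the bound of $2n+2$ flattenings hold without stability, provided that $\gamma',\dots,\gamma^{(2n)}$ are independent and the curve is simple? For $n=1$ this is Sedykh's theorem.

## Appendix. Proof of Proposition 2.2

A small perturbation of the space $U$ of affine functions on $\gamma$ comes from a small perturbation of $\gamma$, after division by the perturbed constant function. This division changes neither signs nor orders of zeros. We may therefore perturb $U$ directly.

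The conditions of 2.1 are open in $U$ and $D$, by the continuity of divided differences, and $D$ ranges over a compact space. So they persist under perturbation, and they imply that $\gamma$ is neighborly.

Conversely, let $\gamma$ be neighborly. For every space $U'$ near $U$ and every $D$ of degree $n$, there is a nonzero $f\ge0$ in $U'(D)$. For distinct points this is the hypothesis, and the general case follows by taking limits. Suppose that 2.1 fails for $D$.

If $\dim U(D)\ge3$, choose a plane $\Pi\subset U(D)$ of functions with mean zero. Perturb a complement of $\Pi$ in $U$ so that the $2n$ conditions at $D$ become independent on it. Then $U'(D)=\Pi$ contains no nonzero $f\ge0$, a contradiction.

Otherwise $U(D)$ has a basis $f,g$, and no combination of $f/\omega_D$ and $g/\omega_D$ is positive everywhere. The origin then lies in the convex hull of the plane loop $(f/\omega_D,g/\omega_D)$. This hull has interior points, because $f$ and $g$ are independent. Choose an interior point $(v_1,v_2)$ near the origin, and replace $f,g$ by $f-v_1\omega_D$ and $g-v_2\omega_D$, keeping a complement fixed. Every nonzero element of the new $U'(D)$ changes sign, again a contradiction. □
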